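\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[top=3.5cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The Euler-alignment system: a short proof]{A short proof of global
existence for the compressible Euler system with singular velocity alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chen, Tan and Tong that the
Euler-alignment system with pressure and a strongly singular communication
weight has a unique global classical solution for small data. A difference of
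squares shows that the alignment commutator can be estimated like an ordinary
product. One Lyapunov inequality then yields the solution and, on the torus,
its exponential decay. The argument needs no local theory, no damping, and no
harmonic analysis beyond Plancherel's theorem and Young's inequality.
\end{abstract}

\maketitle

\noindent{\tiny AMS SUBJECT CLASSIFICATIONS:} 35Q35, 35Q70, 35R11.

\section{Introduction}

This note concerns the Euler-alignment system
\begin{align}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma
=-\beta\rho u-\rho\int_\Omega\phi(x-y)\big(u(x)-u(y)\big)\rho(y)\dd y
\label{mom}
\end{align}
for a density $\rho$ and a velocity $u$, with initial data $(\rho_0,u_0)$ close
to $(1,0)$. Here $\Omega$ is $\R^N$ or $\T^N$ with $N\ge1$, the adiabatic
exponent is $\gamma\ge1$, and $\beta\ge0$ is a friction coefficient. The system
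is a hydrodynamic form of the Cucker--Smale flocking model \cite{CS}.

We take the singular weight $\phi(x)=c_\alpha|x|^{-N-2\alpha}$ with
$0<\alpha<1$, periodized if $\Omega=\T^N$. The constant $c_\alpha$ is chosen so
that, with $\cL=(-\Delta)^{1/2}$,
\[
\cL^{2\alpha}f(x)=P.V.\int_\Omega\phi(x-y)\big(f(x)-f(y)\big)\dd y .
\]
The principal value integral in \eqref{mom} is then equal to
\begin{equation}\label{defC}
\cL^{2\alpha}u+\cC(\rho-1,u),\qquad\text{where}\quad
\cC(a,u):=\cL^{2\alpha}(au)-u\,\cL^{2\alpha}a .
\end{equation}
The first term is dissipative. The difficulty lies in the commutator $\cC$,
whose two halves each carry too many derivatives of the density.

Without pressure, global regularity is known for large non-vacuum data on $\T$
\cite{DKRT,ST}, and for small data in higher dimensions \cite{DMPW,Shv}. For
\eqref{mass}--\eqref{mom}, Chen, Tan and Tong \cite{CTT} proved global
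existence for small Sobolev data, on $\T^N$ with $\beta\ge0$ and on $\R^N$ with
$\beta>0$, together with exponential decay on $\T^N$. The undamped problem on
$\R^N$ was later solved by Bai, Miao, Tan and Xue \cite{BMTX} for
$\alpha>\frac12$ in critical Besov spaces, and by Bai, Tan and Xue \cite{BTX}
for $\alpha\le\frac12$ in $H^s$, $s>\frac N2+1$. Choi and Jung \cite{CJ} treat
both ranges of $\alpha$, by separate arguments, for $N\ge2$ and uniformly in
the Mach number. The results of \cite{BMTX,CJ} allow rougher data than we do.
These four papers rely on fractional Leibniz and commutator estimates of the
kind found in \cite{KP,Li}, or on paraproducts, and on composition estimates
in fractional spaces.

Our aim is a short and complete proof of the global existence theorem of
\cite{CTT}. Three observations make it short.
\begin{enumerate}
\item For $0<\alpha<1$, the symbol of $\cC$ satisfies
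\begin{equation}\label{key}
\big||\xi|^{2\alpha}-|\eta|^{2\alpha}\big|
=\big||\xi|^{\alpha}-|\eta|^{\alpha}\big|\big(|\xi|^{\alpha}+|\eta|^{\alpha}\big)
\le|\xi-\eta|^{\alpha}\big(|\xi|^{\alpha}+|\eta|^{\alpha}\big).
\end{equation}
Thus $\cC(a,u)$ is no worse than $\alpha$ derivatives of the product
$a\,\cL^\alpha u$. This replaces all the commutator estimates for the alignment
force, for every $\alpha$ at once.
\item If the physical energy is used in place of the $L^2$ norm, every error
term contains two differentiated factors. No damping, Poincar\'e inequality or
case distinction is then needed to handle low frequencies.
\item A Fourier truncation of the system perturbs the physical energy identity
only by a term of that same form. We may therefore work with ordinary
differential equations, and omit both the local theory and the continuation
criterion.
\end{enumerate}

The other ingredients are borrowed. The symmetrizing variable goes back to
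\cite{MUK}, and its use here follows \cite{STW,CTT}. Density dissipation is
recovered from a cross term, as in \cite{MN,Kaw,STW,CTT}. Using an entropy at
the lowest order is standard for dissipative balance laws \cite{Kaw,HN,Y}, and
the energy identity appears in the decay argument of \cite{CTT}. The
construction of solutions follows \cite{MB,FMRR}. Combining pointwise symbol
bounds with Young's inequality is classical, and is also done in
\cite{FMRR,CJ}. Inequality \eqref{key} is of course not new either; the point
is that it suffices.

Section 2 contains the statements and the bilinear estimates. Section 3 bounds
the nonlinearity, Section 4 constructs the global solution, and Section 5
derives its decay on the torus.

We write $\jb{\xi}=(1+|\xi|^2)^{1/2}$. The norm and inner product of
$H^r(\Omega)$, with weight $\jb{\xi}^r$, are $\|\cdot\|_r$ and
$(\cdot,\cdot)_r$, and the index $r=0$ is omitted. On $\T^N$, frequency
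integrals are sums. In both cases the frequency measure is normalized so that
$\|f\|=\|\hat f\|_{L^2}$ and $\widehat{fg}=\hat f*\hat g$. We fix
$s>\frac N2+1$ throughout. Constants depend only on $\Omega,s,\alpha,\beta$ and
$\gamma$.

\section{Preliminaries and main results}

\subsection{Reformulation of the problem}
Let $\kappa=\frac{\gamma-1}2$. As in \cite{CTT}, define $\sigma$ by
\[
\rho=1+a(\sigma),\qquad
a(\sigma)=\begin{cases}\exp(\sigma)-1,&\gamma=1,\\
(1+\kappa\sigma/\sqrt\gamma)^{1/\kappa}-1,&\gamma>1.\end{cases}
\]
For positive densities, \eqref{mass}--\eqref{mom} is equivalent to the
following system for $U=(\sigma,u)$:
\begin{equation}\label{sys}
\partial_tU+PU+F(U)=0,\qquad U(0)=U_0=(\sigma_0,u_0),
\end{equation}
where
\begin{align*}
PU&=\big(\sqrt\gamma\,\nabla\cdot u,\
\sqrt\gamma\,\nabla\sigma+\beta u+\cL^{2\alpha}u\big),\\
F(U)&=\sum_{j=1}^NA_j(U)\partial_jU+\big(0,\ \cC(a(\sigma),u)\big),\qquad
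A_j(U)=\begin{pmatrix}u_j&\kappa\sigma\mathbf e_j^{\top}\\
\kappa\sigma\mathbf e_j&u_jI\end{pmatrix}.
\end{align*}
The matrices $A_j(U)$ are symmetric and linear in $U$. Integration by parts
gives
\begin{equation}\label{P}
(PU,U)=\|\cL^\alpha u\|^2+\beta\|u\|^2 .
\end{equation}
We measure dissipation by
\[
D_0(u)=\|\cL^\alpha u\|_s^2+\beta\|u\|_s^2,\qquad
D(U)=\|\nabla\sigma\|_{s-1}^2+D_0(u).
\]
Since $0<\alpha<1$, comparing symbols shows that
\begin{equation}\label{Dcontrols}
\|\nabla u\|_{s-1}\le\|\cL^\alpha u\|_s,\qquad
\|\cL^{2\alpha}u\|_{s-1}\le\|\cL^\alpha u\|_s,\qquad
\|\nabla U\|_{s-1}^2\le D(U).
\end{equation}

\subsection{Main results}

\begin{thm}[Global well-posedness for small data]\label{global}
Let $s>\frac N2+1$ and $\beta\ge0$, and let $\Omega$ be $\R^N$ or $\T^N$. There
are $\delta_0>0$ and $C_0\ge1$ with the following property. If
$\|U_0\|_s\le\delta_0$, then \eqref{sys} has a solution
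$U\in C([0,\infty);H^s)$ with $\rho\ge\frac12$ and
\begin{equation}\label{bound}
\|U(t)\|_s^2+\int_0^tD(U(t'))\dd t'\le C_0^2\|U_0\|_s^2
\qquad\text{for all }t\ge0.
\end{equation}
For every $T>0$ it is the only solution in $C([0,T];H^s)$. If
$s>\frac N2+\max\{1,2\alpha\}$, the solution is classical.
\end{thm}

\begin{rem}
By \eqref{bound}, $u\in L^2(0,T;H^{s+\alpha})$ for every $T$. Hence Theorem
\ref{global} contains \cite[Theorem 2.2]{CTT}, where it is assumed that
$s>\max\{\frac N2+\max\{1,2\alpha\},\,2-\alpha\}$, and that $\beta>0$ if
$\Omega=\R^N$. It also contains the existence and uniqueness statement of
\cite[Theorem 1.1]{BTX}.
\end{rem}

\begin{thm}[Large-time behavior]\label{large}
In Theorem \ref{global}, let $\Omega=\T^N$ and $\|U_0\|_s\le\delta_0/C_0$.
Suppose that $\int(\rho_0-1)\dd x=0$ and, if $\beta=0$, that
$\int\rho_0u_0\dd x=0$. Then there are $C,\mu>0$ such that
\[
\|U(t)\|_s\le C\exp(-\mu t)\|U_0\|_s\qquad\text{for all }t\ge0 .
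\]
\end{thm}

\begin{rem}
This is the small-data part of \cite[Theorem 2.3]{CTT}. That paper also has
results for large data: a local theory, and $L^2$ decay of bounded solutions.
We neither use nor reprove them.
\end{rem}

\subsection{Elementary estimates}
The letters $\zeta$ and $\eta$ denote the frequencies of two factors, and
$\xi=\zeta+\eta$ is the frequency of the result. The bilinear operator $B$ with
symbol $b(\zeta,\eta)$ is defined by
\[
\widehat{B(f,g)}(\xi)=\int b(\xi-\eta,\eta)\hat f(\xi-\eta)\hat g(\eta)\dd\eta .
\]
By the Cauchy--Schwarz inequality,
$\|f\|_{L^\infty}\le\|\hat f\|_{L^1}\le C\|f\|_r$ for $r\in\{s-1,s\}$. For
these $r$, Young's inequality $L^1*L^2\subset L^2$ therefore gives
\begin{align}
|b|\le\jb\zeta^r+\jb\eta^r\quad&\Longrightarrow\quad
\|B(f,g)\|\le C\|f\|_r\|g\|_r,\label{Y1}\\
|b|\le\min\{\jb\zeta,\jb\eta\}\quad&\Longrightarrow\quad
\|B(f,g)\|\le C\min\big\{\|f\|\,\|g\|_s,\ \|f\|_s\|g\|\big\}.\label{Y2}
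\end{align}
As $\jb\xi^r\le C(\jb\zeta^r+\jb\eta^r)$, \eqref{Y1} includes the fact that
$H^{s-1}$ and $H^s$ are algebras.

\begin{lem}[The alignment term]\label{lem:align}
We have
\begin{align}
\|\cC(a,u)\|_{s-\alpha}&\le C\|a\|_s\|\cL^\alpha u\|_s,\label{Chigh}\\
\|\cC(a,u)\|_{-\alpha}&\le C\min\big\{\|a\|\,\|\cL^\alpha u\|_s,\
\|a\|_s\|\cL^\alpha u\|\big\}.\label{Clow}
\end{align}
\end{lem}

\begin{proof}
With $u$ at frequency $\zeta$ and $a$ at frequency $\eta$, the symbol of $\cC$
is $|\xi|^{2\alpha}-|\eta|^{2\alpha}$. Inequality \eqref{key} holds because
$t\mapsto t^\alpha$ is increasing and subadditive. It shows that
$\cC(a,u)=B(\cL^\alpha u,a)$ with a symbol $|b|\le|\xi|^\alpha+|\eta|^\alpha$.
Since $s>\alpha$ and $|\xi|\le|\zeta|+|\eta|$,
\[
\jb\xi^{s-\alpha}|b|\le C\big(\jb\zeta^s+\jb\eta^s\big),
\]
and \eqref{Y1} gives \eqref{Chigh}. Since
$|\eta|^\alpha\le|\xi|^\alpha+|\zeta|^\alpha$,
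\[
\jb\xi^{-\alpha}|b|\le2+\min\{|\zeta|,|\eta|\}^\alpha
\le3\min\{\jb\zeta,\jb\eta\},
\]
and \eqref{Y2} gives \eqref{Clow}.
\end{proof}

For $R\ge1$, let $M_R$ be the multiplier with symbol
$m(\xi)=\min\{|\xi|^s,R^s\}$. It is a bounded substitute for $\cL^s$.

\begin{lem}[The transport term]\label{lem:transport}
Uniformly in $R$, we have
$\|M_R(fg)-fM_Rg\|\le C\|\nabla f\|_{s-1}\|g\|_{s-1}$.
\end{lem}

\begin{proof}
By the mean value theorem,
$|m(\xi)-m(\eta)|\le\big||\xi|^s-|\eta|^s\big|
\le s|\zeta|(|\zeta|+|\eta|)^{s-1}$.
Apply \eqref{Y1} with $r=s-1$ to $\cL f$ and $g$.
\end{proof}

Finally, the function $a$ is analytic near $0$ and $a(0)=0$. Summing its power
series in the algebra $H^s$, we find $\delta_1\in(0,1]$ such that
$\sigma\mapsto a(\sigma)$ is continuous from $\{\|\sigma\|_s\le\delta_1\}$ to
$H^s$, and such that on this ball
\begin{equation}\label{comp}
|a(\sigma)|\le\tfrac12,\qquad \|a(\sigma)\|_s\le C\|\sigma\|_s,\qquad
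\|a(\tilde\sigma)-a(\sigma)\|\le C\|\tilde\sigma-\sigma\| .
\end{equation}
The last bound comes from the mean value theorem. Below we decrease $\delta_1$
when needed; the constants in \eqref{comp} are not affected.

\section{Estimates for the nonlinearity}

\begin{lem}[$H^s$ estimates]\label{lem:Hs}
If $\|U\|_s\le\delta_1$ and $D(U)<\infty$, then, uniformly in $R$,
\begin{align}
\|F(U)\|_{s-1}&\le C\|U\|_sD(U)^{1/2},\label{F1}\\
|(M_RF(U),M_RU)|&\le C\|U\|_sD(U).\label{F2}
\end{align}
\end{lem}

\begin{proof}
Since $H^{s-1}$ is an algebra,
$\|A_j(U)\partial_jU\|_{s-1}\le C\|U\|_s\|\nabla U\|_{s-1}$. Together with
\eqref{Chigh}, \eqref{comp} and $s-1<s-\alpha$, this proves \eqref{F1}.

Write $M=M_R$. The symmetry of $A_j$ and an integration by parts give
\[
\big(M(A_j(U)\partial_jU),MU\big)=\big([M,A_j(U)]\partial_jU,MU\big)
-\tfrac12\big(A_j(\partial_jU)MU,MU\big).
\]
By Lemma \ref{lem:transport} and $\|MU\|\le\|\nabla U\|_{s-1}$, both terms are
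bounded by $C\|\nabla U\|_{s-1}^3\le C\|U\|_sD(U)$. Next,
$m(\xi)^2\le\jb\xi^{s-\alpha}\cdot|\xi|^\alpha\jb\xi^s$, so \eqref{Chigh} gives
\[
\big|\big(M\cC(a(\sigma),u),Mu\big)\big|
\le\|\cC(a(\sigma),u)\|_{s-\alpha}\|\cL^\alpha u\|_s\le C\|U\|_sD(U).
\qedhere
\]
\end{proof}

\begin{lem}[$L^2$ stability]\label{lem:L2}
If $\delta_1$ is small enough and $\|U\|_s,\|\tilde U\|_s\le\delta_1$, then
\begin{equation}\label{Lip}
\|F(\tilde U)-F(U)\|_{-\alpha}\le C\big(1+D(U)^{1/2}\big)\|\tilde U-U\|_1 .
\end{equation}
Suppose further that $U,\tilde U\in C([0,T];L^2)$ stay in this ball, that
$D(U)\in L^1(0,T)$, and that they solve the equation in \eqref{sys} with
right-hand sides $G,\tilde G\in L^2(0,T;L^2)$ in place of $0$. Then
$W=\tilde U-U$ satisfies
\begin{equation}\label{stab}
\sup_{[0,T]}\|W\|^2\le\Big(\|W(0)\|^2+\int_0^T\|\tilde G-G\|^2\dd t\Big)
\exp\Big(C\int_0^T\big(1+D(U)\big)\dd t\Big).
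\end{equation}
\end{lem}

\begin{proof}
Let $w=\tilde u-u$. Then
\[
F(\tilde U)-F(U)=\sum_j\big(A_j(\tilde U)\partial_jW+A_j(W)\partial_jU\big)+(0,K),
\]
where $K=\cC(a(\tilde\sigma),w)+\cC(a(\tilde\sigma)-a(\sigma),u)$. By
\eqref{Clow} and \eqref{comp},
\[
\|K\|_{-\alpha}\le C\delta_1\|\cL^\alpha w\|+CD(U)^{1/2}\|W\|.
\]
Since $U$ and $\tilde U$ are bounded in $W^{1,\infty}$, \eqref{Lip} follows.

In particular $\partial_tW\in L^2(0,T;H^{-\alpha})$, so we may pair the
equation for $W$ with $W\in L^\infty(0,T;H^\alpha)$. After an integration by
parts, the sum over $j$ contributes at most $C\|W\|^2$. Using
$\|w\|_\alpha\le\|w\|+\|\cL^\alpha w\|$, we get for small $\delta_1$
\[
|(K,w)|\le\|\cL^\alpha w\|^2+C\big(1+D(U)\big)\|W\|^2 .
\]
The first term is absorbed by $(PW,W)$, according to \eqref{P}. Hence
\[
\frac{d}{dt}\|W\|^2\le C\big(1+D(U)\big)\|W\|^2+\|\tilde G-G\|^2,
\]
and Gronwall's inequality gives \eqref{stab}.
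\end{proof}

\section{Global regularity for small data}

For $n\ge1$, let $J_n$ be the projection onto the frequencies $|\xi|\le n$. On
$\cH_n=J_nL^2$ all Sobolev norms are equivalent. Consider the truncated system
\begin{equation}\label{trunc}
\partial_tU+PU+J_nF(U)=0,\qquad U(0)=J_nU_0 .
\end{equation}
By \eqref{Lip}, this is an ordinary differential equation in $\cH_n$ whose
vector field is Lipschitz on the ball $\|U\|_s\le\delta_1$.

\begin{lem}[Propagation of smallness]\label{lem:small}
There are $\delta\in(0,\delta_1]$ and $C_0\ge1$, independent of $n$ and $T$,
such that every solution of \eqref{trunc} with $\|U\|_s\le\delta$ on $[0,T]$
satisfies \eqref{bound} on $[0,T]$.
\end{lem}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{global}]
Set $\delta_0=\delta/(2C_0)$, and let $U_n$ be the solution of \eqref{trunc}.
As long as $\|U_n\|_s\le\delta$, the lemma gives $\|U_n\|_s\le\delta/2$. So
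$U_n$ exists and satisfies \eqref{bound} for all $t\ge0$.

\smallskip\noindent\emph{Existence.}
The function $U_n$ solves the equation in \eqref{sys} with right-hand side
$G_n=(1-J_n)F(U_n)$. By \eqref{F1}, $\|G_n\|\le Cn^{1-s}D(U_n)^{1/2}$, so
$G_n\to0$ in $L^2(0,\infty;L^2)$. By \eqref{stab}, $U_n$ converges to some $U$
in $C([0,T];L^2)$ for every $T$, and by interpolation it converges in
$C([0,T];H^1)$. The limit satisfies \eqref{bound} for every $t$ by lower
semicontinuity, and $\rho\ge\frac12$ by \eqref{comp}. By \eqref{Lip},
$F(U_n)\to F(U)$ in $L^2(0,T;H^{-\alpha})$. Thus $U$ solves \eqref{sys}.

\smallskip\noindent\emph{Regularity.}
By \eqref{Dcontrols} and \eqref{F1}, $\partial_tU\in L^2(0,T;H^{s-1})$. We may
therefore pair \eqref{sys} with $M_R^2U$, and \eqref{P} gives
\begin{equation}\label{top}
\frac12\frac d{dt}\|M_RU\|^2+\|M_R\cL^\alpha u\|^2+\beta\|M_Ru\|^2
=-(M_RF(U),M_RU).
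\end{equation}
By \eqref{F2}, $\big|\frac d{dt}\|M_RU\|^2\big|\le CD(U)\in L^1(0,\infty)$,
uniformly in $R$. Integrating in time and letting $R\to\infty$, we see that
$\|\cL^sU(t)\|$ is continuous. Moreover $\cL^sU$ is weakly continuous in $L^2$,
because $U$ is continuous in $L^2$ and bounded in $H^s$. Hence
$U\in C([0,\infty);H^s)$, and the same then holds for $a(\sigma)$ and
$a(\sigma)u$. If $s>\frac N2+\max\{1,2\alpha\}$, Sobolev embedding shows that
every term of $PU+F(U)$ is continuous in $(t,x)$. So $U$ is $C^1$ and solves
the system pointwise.

\smallskip\noindent\emph{Uniqueness.}
Let $\tilde U\in C([0,T];H^s)$ be a solution with the same data, and let $t_*$
be the largest time such that $\tilde U=U$ on $[0,t_*]$. Then
$\|\tilde U(t_*)\|_s\le\delta/2$. If $t_*<T$, then $\|\tilde U\|_s\le\delta_1$
for a short time after $t_*$, and \eqref{stab} gives $\tilde U=U$ there. This
is a contradiction, so $t_*=T$.
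\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Since $U(t)\in\cH_n$, both $U$ and $a(\sigma)$ belong to $H^k$ for every $k$.
This justifies the computations below.

\smallskip\noindent\emph{Step 1: The physical energy.}
Define $h$ by $h''(\rho)=\gamma\rho^{\gamma-2}$ and $h(1)=h'(1)=0$, and let
\[
e(U)=\tfrac12\rho|u|^2+h(\rho),\qquad\rho=1+a(\sigma).
\]
Near $U=0$ this is a smooth function, with $e(U)=\frac12|U|^2+O(|U|^3)$. We
take $\delta$ so small that $\frac14|U|^2\le e(U)\le|U|^2$. Write
\eqref{trunc} as
\[
\partial_tU=-\big(PU+F(U)\big)+(1-J_n)F(U).
\]
In the variables $(\rho,u)$, the first term on the right is the vector field
\[
\dot\rho=-\nabla\cdot(\rho u),\qquad
\dot u=-u\cdot\nabla u-\nabla h'(\rho)-\beta u
-\int\phi(x-y)\big(u(x)-u(y)\big)\rho(y)\dd y .
\]
Its contribution to $\frac d{dt}\int e(U)\dd x$ is
\begin{align*}
\int\Big[\big(\tfrac12|u|^2+h'(\rho)\big)\dot\rho+\rho u\cdot\dot u\Big]\dd x
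&=-\beta\int\rho|u|^2\dd x\\
&\quad-\frac12\iint\phi(x-y)|u(x)-u(y)|^2\rho(x)\rho(y)\dd x\dd y .
\end{align*}
Indeed, the transport and pressure terms cancel after an integration by parts,
and the alignment term is symmetrized in $x$ and $y$. Now $\rho\ge\frac12$, and
$\frac12\iint\phi(x-y)|u(x)-u(y)|^2\dd x\dd y=\|\cL^\alpha u\|^2$. So this
contribution is at most $-\frac14(\|\cL^\alpha u\|^2+\beta\|u\|^2)$.

Let $e'$ be the gradient of $e$ with respect to $U$. Since $1-J_n$ retains only
frequencies $|\xi|>1$, the contribution of the truncation is
\[
\big((1-J_n)e'(U),F(U)\big)\le\|\nabla(e'(U))\|\,\|F(U)\|
\le C\|\nabla U\|\,\|F(U)\|.
\]
Using \eqref{F1}, we conclude that
\begin{equation}\label{E1}
\frac d{dt}\int e(U)\dd x+\frac14\big(\|\cL^\alpha u\|^2+\beta\|u\|^2\big)
\le C\|U\|_sD(U).
\end{equation}

\smallskip\noindent\emph{Step 2: The highest derivatives.}
Pair \eqref{trunc} with $M_n^2U\in\cH_n$. The projection drops out, and we
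obtain \eqref{top} with $R=n$. Since $M_n=\cL^s$ on $\cH_n$, \eqref{F2} gives
\begin{equation}\label{E2}
\frac12\frac d{dt}\|\cL^sU\|^2+\|\cL^{s+\alpha}u\|^2+\beta\|\cL^su\|^2
\le C\|U\|_sD(U).
\end{equation}
The dissipation terms in \eqref{E1} and \eqref{E2} add up to at least
$\nu_0D_0(u)$, for some constant $\nu_0>0$.

\smallskip\noindent\emph{Step 3: The cross term.}
The projection drops out again in
\begin{align*}
\frac d{dt}(u,\nabla\sigma)_{s-1}
&=(\partial_tu,\nabla\sigma)_{s-1}-(\nabla\cdot u,\partial_t\sigma)_{s-1}\\
&=-\sqrt\gamma\,\|\nabla\sigma\|_{s-1}^2+\sqrt\gamma\,\|\nabla\cdot u\|_{s-1}^2
-(\beta u+\cL^{2\alpha}u,\nabla\sigma)_{s-1}\\
&\quad+\big(F(U),(\nabla\cdot u,-\nabla\sigma)\big)_{s-1}.
\end{align*}
By \eqref{Dcontrols}, \eqref{F1} and $\gamma\ge1$, it follows that
\begin{equation}\label{E3}
\frac d{dt}(u,\nabla\sigma)_{s-1}+\frac12\|\nabla\sigma\|_{s-1}^2
\le C_1D_0(u)+C\|U\|_sD(U).
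\end{equation}

\smallskip\noindent\emph{Step 4: Conclusion.}
Let
\[
Y=\int e(U)\dd x+\frac12\|\cL^sU\|^2+\varepsilon(u,\nabla\sigma)_{s-1}.
\]
Since $|(u,\nabla\sigma)_{s-1}|\le\|U\|_s^2$, we can fix $\varepsilon>0$ so
small that $Y$ is comparable to $\|U\|_s^2$ and $\varepsilon C_1\le\nu_0/2$.
Adding \eqref{E1}, \eqref{E2} and $\varepsilon$ times \eqref{E3} gives
\[
\frac{dY}{dt}+2\nu D(U)\le C\|U\|_sD(U),\qquad
\nu=\tfrac14\min\{\nu_0,\varepsilon\}.
\]
Decrease $\delta$ so that $C\delta\le\nu$. Then
$\frac{dY}{dt}+\nu D(U)\le0$. Since $\|J_nU_0\|_s\le\|U_0\|_s$, integrating in
time proves \eqref{bound}.
\end{proof}

\section{Long time behavior}

We now prove Theorem \ref{large}. Only \eqref{bound}, uniqueness and the
conservation laws are needed.

\smallskip\noindent\emph{Step 1: The dissipation controls the norm.}
Conservation of mass gives $\int a(\sigma(t))\dd x=0$. As $a(\sigma)$ has the
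sign of $\sigma$, the function $\sigma(t)$ vanishes at some point of $\T^N$.
Hence $\|\sigma\|\le C\|\nabla\sigma\|_{L^\infty}\le C\|\nabla\sigma\|_{s-1}$.

If $\beta>0$, then $\|u\|^2\le D(U)/\beta$. If $\beta=0$, the right-hand side
of \eqref{mom} is $\rho u\,\cL^{2\alpha}\rho-\rho\,\cL^{2\alpha}(\rho u)$,
which has integral zero because $\cL^{2\alpha}$ is symmetric. So
$\int\rho u\dd x=0$ for all time. Each component of $u(t)$ then vanishes
somewhere, and $\|u\|\le C\|\nabla u\|_{s-1}$. In both cases \eqref{Dcontrols}
gives
\begin{equation}\label{poincare}
\|U\|_s^2\le CD(U).
\end{equation}

\smallskip\noindent\emph{Step 2: Iteration.}
We use an argument familiar from semigroup theory \cite{Dat}. Since
$\|U_0\|_s\le\delta_0/C_0$, we have $\|U(t)\|_s\le\delta_0$ for all $t$. By
uniqueness, \eqref{bound} then holds with any time in place of the initial one.
Apply it starting from each $t'\in[t,t+T]$, then use \eqref{poincare}, and then
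apply it starting from $t$:
\[
T\|U(t+T)\|_s^2\le C_0^2\int_t^{t+T}\|U(t')\|_s^2\dd t'
\le C\int_t^{t+T}D(U(t'))\dd t'\le C_2\|U(t)\|_s^2 .
\]
Here $C_2$ does not depend on $t$ or $T$. For $T=4C_2$ we obtain
$\|U(kT)\|_s\le2^{-k}\|U_0\|_s$ for every integer $k\ge0$. Therefore
$\|U(t)\|_s\le C_02^{-k}\|U_0\|_s$ for $t\ge kT$. This proves Theorem
\ref{large}, with $\mu=(\ln2)/T$. \qed

\end{document}
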